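\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\U}{\mathbb U}
\newcommand{\M}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\epsilon}
\newcommand{\sr}{\mathsf r}
\newcommand{\sw}{\mathsf w}
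\newcommand{\sss}{\mathsf s}
\newcommand{\sH}{\mathsf H}
\newcommand{\sG}{\mathsf G}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sN}{\mathsf N}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\dist}{\mathsf{dist}}

\title{Sharp Coverage Rates for Bootstrap Inference on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Zhang construct bootstrap confidence regions for M-estimation on a Riemannian manifold from two Newton steps per resample. They prove a coverage error of $O(n^{-1+\xi})$ for every $\xi>0$, and suggest that a curvature correction may be needed to reach the Euclidean accuracy. We determine the exact exponent for their procedure. If the loss has smoothness $r\in(2,6]$ and its derivatives have $r$ moments, then, under a Cram\'er condition on low-order derivatives only, the Wald and symmetric $t$ regions have coverage error $O(n^{-(r-2)/2})$. This holds for every retraction and needs no correction. In particular, the error is $O(n^{-3/2})$ for the Wald region under the original assumptions, and $O(n^{-2})$ with one more derivative and only six moments. Lower bounds show that smoothness and moments each limit the exponent separately, and that $n^{-2}$ cannot be improved. A vanishing randomization of the radius removes the Cram\'er condition altogether.
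\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent observations from a law $P$ on a sample space $\mathcal S$. Let $\M$ be a $p$-dimensional Riemannian manifold and $L:\M\times\mathcal S\to\R$ a loss. We study confidence regions $I\subset\M$ for a nondegenerate critical point $\theta_0$ of the risk $\theta\mapsto\E L(\theta,X_1)$, and measure their accuracy by
\[
\big|\PP[\theta_0\in I]-(1-\alpha)\big| .
\]

Huang and Zhang \cite{HZ} proposed a practical construction. They update the estimate by two Riemannian Newton steps on each resample, and studentize in a retraction chart centered at the current estimate. For second-order retractions, their main theorem \cite[Theorem 3.6 and Corollary 3.8]{HZ} bounds the error of the bootstrap distribution function, and the coverage error, by $O(n^{-1+\xi})$. In Euclidean problems, symmetric studentized regions attain coverage error $O(n^{-2})$ \cite{Hall88}. Section~6 of \cite{HZ} attributes the gap to curvature and leaves open whether a correction is needed. We show that none is needed, and we identify what does limit the accuracy.

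\paragraph*{Challenges.} At accuracy $n^{-2}$, neither the motion of the chart nor the error of two Newton steps is negligible. They change the studentized statistic by amounts as large as $n^{-1/2}$ and $n^{-3/2}$. Moreover, the classical Edgeworth argument imposes its moment and Cram\'er conditions on every sample mean that enters the statistic or the critical value, including fourth powers of the score. Sharp conditions call for an expansion that treats each sample mean according to its actual influence.

\subsection{Our Contributions}

First, we prove the upper bounds in Table~\ref{tab}, together with their versions for fractional $r$. They hold for arbitrary retractions and have no logarithmic factors. The assumptions of \cite{HZ}, which include $32$ moments, fall in the row $r=5$. Under those assumptions we also improve the error of the bootstrap distribution function of the Wald statistic to the optimal $O_P(n^{-3/2})$.

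\begin{table}[ht]
\centering
\begin{tabular}{ccclcc}
\toprule
$r$ & Loss & Moments & Cram\'er condition on & Two-sided & One-sided\\
\midrule
3 & $C^{2,1}$ & 3 & nothing & $n^{-1/2}$ & $n^{-1/2}$\\
4 & $C^{3,1}$ & 4 & $\nabla L$ & $n^{-1}$ & $n^{-1}$\\
5 & $C^{4,1}$ & 5 & also $\nabla^2L$, $\nabla L\otimes\nabla L$ & $n^{-3/2}$ & $n^{-1}$\\
6 & $C^{5,1}$ & 6 & also $\nabla^3L$, $\nabla L\otimes\nabla^2L$ & $n^{-2}$ & $n^{-1}$\\
\bottomrule
\end{tabular}
\caption{Coverage errors given by Theorem~\ref{thm:cov}.}\label{tab}
\end{table}

Second, we prove matching lower bounds for the Wald region. They show that the rate $n^{-2}$ is false under the assumptions of \cite{HZ} alone, where the worst-case order is exactly $n^{-3/2}$. All the examples are flat, so the loss of accuracy is unrelated to curvature.

Third, we show that the same upper bounds hold with no Cram\'er condition, even for lattice data, after a slight randomization.

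\subsection{Preliminaries on Retractions}

A retraction is a smooth map $(\theta,v)\mapsto\cR_\theta(v)$ from a neighborhood of the zero section of $\mathrm T\M$ to $\M$, injective in $v$, with $\cR_\theta(0)=\theta$ and $\mathrm d\cR_\theta(0)=\mathrm{id}$. Following \cite{HZ}, we use it through the charts $R_\theta=\cR_\theta\circ E_\theta$, where the frame $E_\theta:\R^p\to\mathrm T_\theta\M$ is a linear isomorphism depending measurably on $\theta$. We do not assume that the retraction is of second order.

\subsection{Notation}

We write $Qf=\int f\,\mathrm dQ$. The empirical measures of the sample and of a resample are $P_n$ and $P_n^*$, and $\PP^*$ is probability given the sample. Coordinate derivatives are denoted by $\bar\nabla$. The norm $\norm{\cdot}$ is Euclidean and $\br y=(1+\norm y^2)^{1/2}$. The standard normal distribution function and density are $\Phi$ and $\varphi$. Constants $c,C>0$ may change from line to line and never depend on $n$, which is taken large.

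\section{Inference Using Resampled Extremum Estimators}

This section recalls the procedure of \cite{HZ}.

\subsection{Riemannian Newton Iteration}

For a probability measure $Q$, put $L^\theta(v,x)=L(R_\theta(v),x)$. With all derivatives taken at $v=0$, define
\begin{align*}
\sN_Q(\theta)&=R_\theta\big(-(Q\bar\nabla^2L^\theta)^{-1}Q\bar\nabla L^\theta\big),\\
\Sigma_Q(\theta)&=(Q\bar\nabla^2L^\theta)^{-1}\,Q\big[\bar\nabla L^\theta(\bar\nabla L^\theta)^\top\big]\,(Q\bar\nabla^2L^\theta)^{-1}.
\end{align*}
The estimate $\hat\theta_n$ results from $\mathsf{burn}$ iterations of $\sN_{P_n}$ started at $\theta^{\rm initial}$. Its resampled version is $\hat\theta_n^*=\sN_{P_n^*}(\sN_{P_n^*}(\hat\theta_n))$. Any undefined quantity, here or below, may be given an arbitrary measurable value.

\subsection{Confidence Region Constructions}

Fix $\mathbf a\in\R^p\setminus\{0\}$ and $f\in C^\infty(\M)$ with $\mathrm df(\theta_0)\ne0$, and let $\mathbf c_\theta=\bar\nabla(f\circ R_\theta)(0)$. Let $T(Q,\theta,\theta')$ be one of
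\[
\sqrt n\,\Sigma_Q(\theta)^{-1/2}R_\theta^{-1}(\theta'),\qquad
\frac{\sqrt n\,\mathbf a^\top R_\theta^{-1}(\theta')}{(\mathbf a^\top\Sigma_Q(\theta)\mathbf a)^{1/2}},\qquad
\frac{\sqrt n\,(f(\theta')-f(\theta))}{(\mathbf c_\theta^\top\Sigma_Q(\theta)\mathbf c_\theta)^{1/2}} .
\]
The squared norm of the first is the Wald statistic. The other two are the intrinsic and extrinsic $t$-statistics. Let $k\in\{p,1\}$ be the dimension of $T$, and set
\[
T_n(\theta)=T(P_n,\hat\theta_n,\theta),\qquad T_n=T_n(\theta_0),\qquad T_n^*=T(P_n^*,\hat\theta_n^*,\hat\theta_n).
\]
We treat one-sided and two-sided regions together, using the notation
\begin{align*}
\text{one-sided }(k=1):&\qquad \ell=1,\quad \sr(t)=t,\quad \Theta_qt=t+q;\\
\text{two-sided}:&\qquad \ell=2,\quad \sr(t)=\log\norm t,\quad \Theta_qt=e^qt.
\end{align*}
In both cases $\sr(\Theta_qt)=\sr(t)+q$. The confidence region is
\[
I_{1-\alpha}=\{\theta:\sr(T_n(\theta))\le\hat x\},\qquad
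\hat x=\inf\{x:\PP^*[\sr(T_n^*)\le x]\ge1-\alpha\}.
\]

\paragraph*{An insight into curvature.} The analysis in \cite{HZ} transfers both statistics to a fixed chart and treats the curvature terms as errors. We keep these terms inside the statistic. Then $T_n$ is, up to a Taylor remainder, a smooth function of two moment vectors, and $T_n^*$ is almost the same function. The geometry affects only the Taylor coefficients of this function, which the bootstrap reproduces. The error of two Newton steps first appears at order $n^{-3/2}$, and terms of that order cancel in two-sided probabilities by parity.

\section{Theoretical Distributional Guarantees}

\subsection{Assumptions}

We identify a neighborhood of $\theta_0$ with a ball around $0\in\R^p$ by normal coordinates.

\begin{assumption}[of order $r\in(2,6{]}$]\label{ass}\leavevmode
\begin{enumerate}[label=(\Alph*)]
\item The loss is twice differentiable in $\theta$ on this ball. There are a function $F\ge1$ with $PF^r<\infty$ and a polynomial $L^\circ(\theta,x)=\sum_{1\le|\nu|<r}L_\nu(x)\theta^\nu/\nu!$ with $|L_\nu|\le F$ such that
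\[
\norm{\bar\nabla^j(L-L^\circ)(\theta,x)}\le F(x)\norm\theta^{r-j},\qquad j=1,2.
\]
\item At $\theta_0$ we have $P\bar\nabla L=0$, and $P\bar\nabla^2L$ and $P[\bar\nabla L\bar\nabla L^\top]$ are nonsingular.
\item Let $W$ collect the $L_\nu$ with $|\nu|<r-2$ and the products $L_\nu L_{\nu'}$ with $|\nu|+|\nu'|<r-2$. Then $\limsup|Pe^{\mathrm it^\top W}|<1$ as $\norm t\to\infty$ with $t$ parallel to the affine hull of the support of $W$.
\item For the intrinsic $t$-statistic only, the covector $\mathbf a^\top E_\theta^{-1}$ equals a polynomial in $\theta$ up to an error $O(\norm\theta^{r-2})$.
\end{enumerate}
\end{assumption}

As in \cite{HZ}, we always take $\dist(\theta^{\rm initial},\theta_0)\le c_0$ and $\mathsf{burn}\ge C_0\log\log n$, with $c_0$ small enough and $C_0$ large enough.

The assumption of order $r$ implies that of every lower order, and (C) is void for $r\le3$. Assumption 3.1 of \cite{HZ}, with the nonsingular Hessian and the integrable Lipschitz envelope used in their proofs, implies (A)--(C) with $r=5$ and $PF^{16}<\infty$. Their differentiability condition on frames implies (D) with $r=4$.

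\subsection{Distributional and Coverage Guarantees}

Let $D_n=\sup_x|\PP^*[\sr(T_n^*)\le x]-\PP[\sr(T_n)\le x]|$.

\begin{theorem}\label{thm:dist}
If Assumption~\ref{ass} holds with $r=\ell+3$ and $PF^{2\ell+4}<\infty$, then $D_n=O_P(n^{-(\ell+1)/2})$. If also $PF^{16}<\infty$, then
\[
\PP\big[D_n>Cn^{-(\ell+1)/2}(\log n)^2\big]=O(n^{-1}).
\]
\end{theorem}

Our main result concerns coverage.

\begin{theorem}\label{thm:cov}
Suppose that Assumption~\ref{ass} holds, with $2<r\le6$ in the two-sided case and $2<r\le4$ in the one-sided case. Then, for every retraction and every $\alpha_0\in(0,1/2)$,
\begin{equation}\label{eq:main}
\sup_{\alpha_0\le\alpha\le1-\alpha_0}\big|\PP[\theta_0\in I_{1-\alpha}]-(1-\alpha)\big|=O(n^{-(r-2)/2}).
\end{equation}
\end{theorem}

A logarithmic number of resamples is enough to keep this rate.

\begin{corollary}\label{cor:b}
In Theorem~\ref{thm:cov}, replace $\hat x$ by the $j$th smallest of $b$ independent replicates of $\sr(T_n^*)$, where $j=(b+1)(1-\alpha)$ is an integer. Then the coverage error is $O(n^{-(r-2)/2}+e^{-cb})$.
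\end{corollary}

\subsection{Sharpness of the Guarantees}

\begin{theorem}\label{thm:sharp}
Fix $0<\alpha\le1/5$ and $z=\Phi^{-1}(1-\alpha/2)$. Let $\M$ be an open interval, $R_\theta(v)=\theta+v$, and let $\mathrm{err}_n=\PP[\theta_0\in I_{1-\alpha}]-(1-\alpha)$ for the Wald region.
\begin{enumerate}
\item \emph{(Smoothness.)} For each $r\in(2,6)$ there is a model with Gaussian data that satisfies Assumption~\ref{ass}, with all moments of $F$ finite, for which
\[
\mathrm{err}_n=-(\varphi(z)+o(1))\,n^{-(r-2)/2}\qquad\text{along }n=16^j .
\]
For $r=5$ it satisfies Assumption 3.1 of \cite{HZ}.
\item \emph{(Moments.)} Let $L=(\theta-x)^2/2$ on $\R$. For each $r\in(2,6)$ and each positive sequence $a_n\to0$ there is a law satisfying Assumption~\ref{ass} with $\limsup_n a_n^{-1}n^{(r-2)/2}\,\mathrm{err}_n=\infty$.
\item \emph{(Saturation.)} For the same loss and $P=N(0,1)$,
\[
n^2\,\mathrm{err}_n\to\tfrac13z(2z^2-3)(z^2+5)\varphi(z)>0,
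\]
and $n^{3/2}D_n$ does not tend to zero in probability.
\end{enumerate}
\end{theorem}

\subsection{Removing the Cram\'er Condition}

Condition (C) cannot simply be deleted from Theorem~\ref{thm:cov}; see the end of Appendix~\ref{app:sharp}. It can be traded for a small randomization. Let $\omega,\omega^*$ be independent of each other and of the sample and resample, with a common $C^\infty$ density supported in $[-1,1]$. Let $h=n^{-\xi}$ with $0<\xi<1/2$. In the definition of $I_{1-\alpha}$, replace $\sr(T_n(\theta))$ by $\sr(T_n(\theta))+h\omega$ and $\sr(T_n^*)$ by $\sr(T_n^*)+h\omega^*$. This leaves the center and the shape of the Wald ellipsoid unchanged.

\begin{theorem}\label{thm:rand}
For the randomized region, Theorem~\ref{thm:cov} holds without condition (C).
\end{theorem}

\section{Specific Applications}

The following criterion is a variant of a classical one; compare \cite{BG}.

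\begin{proposition}\label{prop:analytic}
Condition (C) holds if $P$ has a density on a connected real-analytic manifold on which every $L_\nu$ is real-analytic.
\end{proposition}

\begin{proof}
After passing to a basis modulo constants, we may assume that no nontrivial combination of the $N$ entries of $W$ is constant. The ranges of the differentials of $W$ then span $\R^N$. Hence the analytic map $(x_1,\dots,x_N)\mapsto\sum_iW(x_i)$ is a submersion at one point, and so almost everywhere. Thus $\sum_{i\le N}W(X_i)$ has a density, and the Riemann--Lebesgue lemma applies.
\end{proof}

\begin{example}[Location on a submanifold]
Let $\M$ be embedded in a Euclidean space, $L=\norm{x-\theta}^2/2$ and $\E X_1=\theta_0\in\M$. This covers spheres, Stiefel manifolds, fixed-rank matrices and rank-one tensors. The $L_\nu$ are affine in $x$. If $X_1$ has a Lebesgue density and six moments, then (A)--(C) hold with $r=6$, and the Wald region has coverage error $O(n^{-2})$. The restriction to the affine hull in (C) matters here: on a sphere the Hessian at $\theta_0$ is $(x^\top\theta_0)I_p$, so its entries are linearly dependent when $p\ge2$.
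\end{example}

\begin{example}[Barycenter on a sphere]
Let $L=\dist(\theta,x)^2/2$ on the unit sphere, and let $P$ have a density supported in a cap of radius less than $\pi/2$ around its barycenter $\theta_0$. The loss is analytic there and has a positive definite Hessian. The Wald region again has coverage error $O(n^{-2})$.
\end{example}

\section{Conclusion and Discussions}

The Wald region of \cite{HZ} attains the Euclidean rate without a curvature correction, a second-order retraction or a third Newton step. Under (C), with smoothness $s>2$ and $q>2$ moments, its worst-case coverage exponent is $(\min\{s,q,6\}-2)/2$.

Our lower bounds concern this procedure and not all confidence regions. We have not shown that the list of functions in (C) is minimal. The dimension is fixed throughout, and the level stays away from $0$ and $1$.

\begin{thebibliography}{99}\small
\bibitem{Andrews} D. W. K. Andrews (2002). Higher-order improvements of a computationally attractive $k$-step bootstrap for extremum estimators. \emph{Econometrica} 70, 119--162.
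\bibitem{BC} V. Bally and L. Caramellino (2016). Asymptotic development for the CLT in total variation distance. \emph{Bernoulli} 22, 2442--2485.
\bibitem{BNH} O. E. Barndorff-Nielsen and P. Hall (1988). On the level-error after Bartlett adjustment of the likelihood ratio statistic. \emph{Biometrika} 75, 374--378.
\bibitem{Berg} H. Bergstr\"om (1951). On asymptotic expansions of probability functions. \emph{Skand. Aktuarietidskr.} 34, 1--34.
\bibitem{BG} R. N. Bhattacharya and J. K. Ghosh (1978). On the validity of the formal Edgeworth expansion. \emph{Ann. Statist.} 6, 434--451.
\bibitem{BP} R. Bhattacharya and V. Patrangenaru (2005). Large sample theory of intrinsic and extrinsic sample means on manifolds II. \emph{Ann. Statist.} 33, 1225--1259.
\bibitem{Das} D. Das (2026). High-dimensional Edgeworth expansion and bootstrap coverage for componentwise self-normalized sums. arXiv:2612.33613.
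\bibitem{DM} R. Davidson and J. G. MacKinnon (1999). Bootstrap testing in nonlinear models. \emph{Internat. Econom. Rev.} 40, 487--508.
\bibitem{FHJW} N. I. Fisher, P. Hall, B.-Y. Jing and A. T. A. Wood (1996). Improved pivotal methods for constructing confidence regions with directional data. \emph{J. Amer. Statist. Assoc.} 91, 1062--1070.
\bibitem{Gotze} F. G\"otze (1985). Asymptotic expansions in functional limit theorems. \emph{J. Multivariate Anal.} 16, 1--20.
\bibitem{Hall86} P. Hall (1986). On the number of bootstrap simulations required to construct a confidence interval. \emph{Ann. Statist.} 14, 1453--1462.
\bibitem{Hall87} P. Hall (1987). Edgeworth expansion for Student's $t$ statistic under minimal moment conditions. \emph{Ann. Probab.} 15, 920--931.
\bibitem{Hall88} P. Hall (1988). On symmetric bootstrap confidence intervals. \emph{J. Roy. Statist. Soc. B} 50, 35--45.
\bibitem{Hall92} P. Hall (1992). \emph{The Bootstrap and Edgeworth Expansion}. Springer.
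\bibitem{HZ} C. Huang and A. R. Zhang (2025). High-order accurate inference on manifolds. arXiv:2501.06652.
\bibitem{Lahiri} S. N. Lahiri (1993). Bootstrapping the Studentized sample mean of lattice variables. \emph{J. Multivariate Anal.} 45, 247--256.
\bibitem{Nagaev} S. V. Nagaev (1979). Large deviations of sums of independent random variables. \emph{Ann. Probab.} 7, 745--789.
\end{thebibliography}

\appendix

\section{Related Literature}

The rate $n^{-2}$ itself is classical for smooth functions of Euclidean means with sufficiently many moments \cite{Hall88,Hall92}. The $k$-step bootstrap is due to Davidson and MacKinnon \cite{DM}, and Andrews \cite{Andrews} developed its higher-order theory for Euclidean extremum estimators under moments of all orders.

On manifolds, pivotal regions for directional data appear in \cite{FHJW}. Bhattacharya and Patrangenaru \cite[Remark 2.4 and Corollary 2.4]{BP} state the coverage rate $n^{-2}$ for Fr\'echet means. They use exact minimizers, a fixed chart and absolutely continuous data, and refer to the Euclidean theory for further smoothness and integrability conditions.

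For Student's statistic, Edgeworth expansions under minimal moments go back to Hall \cite{Hall87}. The closest work on moment conditions is by Das \cite{Das}, who treats componentwise self-normalized sums. That paper obtains expansions with remainder $O(n^{-(q-2)/2})$ from $q$ moments, and lower bounds from a single large observation. It also proves fourth-order accuracy for two-stage calibrations of the absolute maximum. The wild bootstrap version uses six moments and a Cram\'er condition on all monomials up to degree four. Our results concern the ordinary single bootstrap of general M-estimators with moving charts and inexact optimization. They are sharp in smoothness as well as in moments, and (C) involves no products of more than two factors.

Several tools are borrowed. The parity argument and the absorption of the estimated critical value into the statistic come from \cite{BNH,Hall88}. We use Bergstr\"om's identity \cite{Berg}, an expansion in the influence of single observations in the spirit of \cite{Gotze}, and integration by parts against a smooth component of a sum as in \cite{BC}. Smoothing lattice data by added noise appears in \cite{Lahiri}. The argument for Corollary~\ref{cor:b} is that of \cite{Hall86}.

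\section{Proof of the Main Results}

We state two propositions and deduce the upper bounds from them. The propositions hold for every $r\in(2,6]$ and both values of $\ell$. They are proved in Appendices~\ref{app:newton} and~\ref{app:edge}.

\subsection{Graded Sums}

Put $\eps=n^{-1/2}$ and $\delta=\eps^{r-2}$. When it appears as an argument of a smooth function, $\eps$ is a free real variable.

Let $Z=(Z_1,\dots,Z_d)$ be an $L^2(P)$-orthonormal basis of the span of the functions $L_\nu-PL_\nu$. Let $g=(g_1,\dots,g_D)$ list the monomials in $Z$ with degrees $1\le d_j<r$. After multiplying $F$ by a constant, $|g_j|\le F^{d_j}$. For $y\in\R^D$, let $y^{(i)}$ be its block of degree $i$, and write $y=(y',y'')$ with $y'=y^{(1)}$. Set
\[
\Delta_\eps y=(\eps^{d_j-1}y_j)_j,\qquad \sigma y=((-1)^{d_j}y_j)_j .
\]
Let $\V\subset\R^D$ be the smallest linear subspace that contains $g-Pg$ almost surely. The map $v\mapsto v'$ sends $\V$ onto $\R^d$. We delete a null set from $\mathcal S$ so that $g-Pg\in\V$, and each $L_\nu$ is affine in $Z$, everywhere.

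For a law $Q$ on $\mathcal S$, define
\[
m(Q)=(Qg_j)_{d_j\le2},\qquad \kappa(Q)=(\eps^{d_j-2}Qg_j)_{d_j\ge3},\qquad \lambda(Q)=\eta(Q)^{r-2}=\delta\,QF^r .
\]
Let $m_0=m(P)$, and let $V(m)$ be the covariance matrix of $Z$, written as a polynomial in $m$. If $QF^2\le C$, then $F\ge1$ and H\"older's inequality give
\begin{equation}\label{eq:holder}
\eps\le\eta,\qquad \eps^{w-2}QF^w\le C\eta^{w-2}\quad(2\le w\le r),\qquad |\kappa_j|\le C\eta^{d_j-2}.
\end{equation}
Accordingly, we give $\eps$ \emph{weight} $1$, $\kappa_j$ weight $d_j-2$, and $m$ weight $0$.

We also need an auxiliary noise, used only in the proofs. Let $\U$ be the set of $s\in\V$ for which $s^\top g$ is almost surely an affine function of $W$, and let $\Pi$ be the orthogonal projection of $\V$ onto $\U$. Let $\zeta$ be an independent random element of $\V$ with a Schwartz density whose Fourier transform is supported in the unit ball. For a large constant $K_0$, put
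\[
\sJ_\eps=\eps^4\Pi+K_0(I-\Pi),\qquad J=\eps\Delta_\eps\sJ_\eps\zeta .
\]
Thus $J$ is negligible in the directions covered by (C), and acts like one extra observation in the others. Note that $\norm J\le C|\eps|\norm\zeta$.

For a sample $X_1,\dots,X_n$ from $Q$, with empirical measure $Q_n$, define
\begin{gather*}
Y_i=\eps\Delta_\eps(g(X_i)-Qg)\mathbf 1\{\eps F(X_i)\le1\},\qquad S_a=\sum_{i\le a}Y_i,\qquad S=S_n,\\
\Lambda=\sum_{i\le n}(\eps F(X_i))^r=\lambda(Q_n),\qquad \sw=\br\zeta\br{S+J}.
\end{gather*}
Then $\Lambda\ge\delta$, $\E\Lambda=\lambda(Q)$ and $\br S\le C\sw$. On $\{\Lambda\le1\}$ no term is truncated, so
\begin{equation}\label{eq:update}
m(Q_n)=m(Q)+(\eps S^{(1)},S^{(2)}),\qquad \kappa(Q_n)=\kappa(Q)+(S_j)_{d_j\ge3}.
\end{equation}
Stars denote these objects for a resample, that is, for $Q=P_n$.

\begin{definition}\label{def:reg}
A law $Q$ is \emph{regular} if $QF^2\le PF^2+1$, $\norm{m(Q)-m_0}\le c_1$, $\lambda(Q)\le1$, $Q(F\le K)\ge1/2$, and $Q_K=Q(\,\cdot\mid F\le K)$ satisfies
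\begin{equation}\label{eq:cf}
|Q_Ke^{\mathrm is^\top g}|\le e^{-c_2\min(\norm s^2,1)}\qquad\text{for }s\in\V,\ \norm{\sJ_\eps s}\le1 .
\end{equation}
\end{definition}

The constants $K,K_0,c_2$ are chosen in Lemma~\ref{lem:reg}, which shows that $P$ is regular. The small constant $c_1$ is chosen in Appendix~\ref{app:newton}.

\begin{definition}
A $C^\infty$ map $\tau(y;\eps,m)\in\R^k$, defined for $y\in\R^D$, $|\eps|\le1/2$ and $\norm{m-m_0}\le2c_1$, is \emph{admissible} if:
\begin{enumerate}[label=(\roman*)]
\item it and each of its derivatives are bounded by $C\br y^C$ on $\{\norm{y''}\le1\}$;
\item $\tau((y',0);0,m)=B(m)y'$ with $B(m)V(m)B(m)^\top=I_k$;
\item $\tau(\sigma y;-\eps,m)=-\tau(y;\eps,m)$.
\end{enumerate}
\end{definition}

\begin{proposition}[Reduction]\label{prop:red}
There are admissible maps $\tau,\tau^*$ with $\norm\tau\le C\norm{y'}$ and $\norm{\tau^*-\tau}\le C|\eps|^3\norm{y'}^4$ for which the following holds. The event $\cF_n=\{P_n\text{ is regular}\}$ has probability $1-O(\delta)$, and on $\cF_n$,
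\begin{align}
\norm{T_n-\tau(S+J;\eps,m_0)}&\le C\delta\,\sw^5\qquad\text{if }\eps\norm\zeta\le c,\label{eq:red1}\\
\norm{T_n^*-\tau^*(S^*+J;\eps,m(P_n))}&\le C\delta\br{S'}^{r-1}(\sw^*)^5,\label{eq:red2}
\end{align}
where \eqref{eq:red2} holds with conditional probability at least $1-C\Lambda$.
\end{proposition}

\begin{proposition}[Expansion]\label{prop:edge}
Each admissible $\tau$ has associated functions $\cE_i(x;\eps,m,\kappa)$, $0\le i\le3$, with the following properties. The constants depend on $\tau$ only through its derivative bounds.
\begin{enumerate}[label=(\alph*)]
\item $\cE_i$ is a polynomial in $(\eps,\kappa)$, homogeneous of weight $i$. Its coefficients are smooth in $(x,m)$ and bounded together with each derivative. Moreover, $\cE_0(x)=\PP[\sr(N(0,I_k))\le x]$, and $\cE_1=\cE_3=0$ if $\ell=2$.
\item For $M\in\R^D$, put $m=(M_j)_{d_j\le2}$ and $\kappa_j=\eps^{d_j-2}M_j$, and write $\cE_i=\eps^ie_i(x;M)$. Suppose that $\tilde\tau$ is admissible, $q\in\R$, and for every $z\in\R^D$,
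\[
\tilde\tau(\Delta_\eps z;\eps,m)=\Theta_{q\eps^\ell}\,\tau(\Delta_\eps z;\eps,m)+O(\eps^{\ell+1})\qquad(\eps\to0).
\]
Then $\tilde e_\ell(x;M)=e_\ell(x;M)-q\cE_0'(x)$ for all $x$.
\item Let $Q$ be regular, $\beta\ge1$, and let $T$ be any random vector with
$\PP[\norm{T-\tau(S+J;\eps,m(Q))}>\beta\Lambda\sw^6]\le\beta\lambda(Q)$. Then
\[
\sup_x\Big|\PP[\sr(T)\le x]-\sum_{i=0}^3\cE_i(x;\eps,m(Q),\kappa(Q))\Big|\le C\beta\lambda(Q).
\]
\end{enumerate}
\end{proposition}

The error in (c) is linear in $QF^r$, and (c) tolerates a perturbation of random size $\Lambda$. These two features allow us to work with exactly $r$ moments.

\subsection{Proof of Theorem~\ref{thm:dist}}

Let $r\le2\ell+2$. For regular $Q$ we have $\eta^{2\ell}\le\lambda$, so (a) and \eqref{eq:holder} give $\sum_i\cE_i=\cE_0+\cE_\ell+O(\lambda)$. By (b) with $q=0$, the maps $\tau$ and $\tau^*$ have the same $\cE_\ell$. Apply (c) with $Q=P$, and then conditionally with $Q=P_n$ and $\beta=C\br{S'}^{r-1}$. Uniformly in $x$,
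\begin{align}
\PP[\sr(T_n)\le x]&=\cE_0(x)+\eps^\ell e_\ell(x;Pg)+O(\delta),\notag\\
\PP^*[\sr(T_n^*)\le x]&=\cE_0(x)+\eps^\ell e_\ell(x;P_ng)+O(\Lambda\br{S'}^{r-1})\qquad\text{on }\cF_n.\label{eq:boot}
\end{align}

Now take $r=\ell+3$, so that $\delta=n^{-(\ell+1)/2}\le n^{-1}$. The function $e_\ell$ involves only moments of degree at most $\ell+2$, and it is Lipschitz in them near $Pg$, uniformly in $x$. If $PF^{2\ell+4}<\infty$, these sample moments have error $O_P(\eps)$. Also $\Lambda=O_P(\delta)$ and $S'=O_P(1)$. This proves the first claim.

For independent copies $\xi_i$ of a centered variable with four moments, the Fuk--Nagaev inequality \cite{Nagaev} states that $\PP[|\sum_{i\le n}\xi_i|>t]\le Cnt^{-4}+2e^{-ct^2/n}$. If $PF^{16}<\infty$, the sample moments above therefore have error at most $C\eps\sqrt{\log n}$ with probability $1-O(n^{-1})$. In that case $\br{S'}^{r-1}\le C(\log n)^2$ on $\cF_n$. Chebyshev's inequality gives $\PP[\Lambda>C\delta]=O(n^{-1})$, and the second claim follows. \qed

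\subsection{Proof of Theorem~\ref{thm:cov}}

Let $x=\cE_0^{-1}(1-\alpha)$. It ranges over a compact set, near which $\cE_0'\ge c$. All bounds below are uniform in $x$.

\paragraph*{Step 1: the critical value.} Multiply the coefficients of $\cE_\ell$ by a cutoff in $m$ that equals $1$ on $\{\norm{m-m_0}\le c_1\}$, so that they are defined for all $m$. Put
\[
q(y;\eps)=\cE_\ell\Big(x;\eps,\;m_0+(\eps y^{(1)},y^{(2)}),\;(\eps^{d_j-2}Pg_j+y_j)_{d_j\ge3}\Big)\Big/\cE_0'(x).
\]
Work on the event $\cF_n\cap\{\Lambda\br{S'}^5\le c,\ \eps\norm\zeta\le c\}$. By Lemma~\ref{lem:mom} and Markov's inequality, it has probability $1-O(\delta)$. Write $\hat\eta=\eta(P_n)$. By \eqref{eq:update},
\[
q(S;\eps)=\eps^\ell e_\ell(x;P_ng)/\cE_0'(x)=O(\hat\eta^\ell).
\]
By \eqref{eq:boot} and Taylor's theorem, the bootstrap distribution function at $x-q(S;\eps)+t$ equals
\[
1-\alpha+t\cE_0'(x)+O\big(t^2+\hat\eta^{2\ell}+\Lambda\br{S'}^5\big).
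\]
Since $\hat\eta^{2\ell}\le\Lambda$, the choices $t=\pm C\Lambda\br{S'}^5$ show that
\[
x-\hat x=q(S;\eps)+O(\Lambda\br{S'}^5).
\]
Replacing $S$ by $S+J$ moves the argument $m$ by $O(\eps^2\norm\zeta)$ and the argument $\kappa_j$ by $O(\hat\eta^{d_j-2}\eps^2\norm\zeta)$. It therefore changes $q$ by $O(\hat\eta^\ell\eps^2\norm\zeta)=O(\Lambda\norm\zeta)$. Hence
\begin{equation}\label{eq:quant}
x-\hat x=q(S+J;\eps)+O(\Lambda\sw^5),
\end{equation}
and both $x-\hat x$ and $q(S+J;\eps)$ are bounded.

\paragraph*{Step 2: the corrected statistic.} Define $\tilde\tau(y;\eps,m)=\Theta_{q(y;\eps)}\tau(y;\eps,m)$. The function $q$ is bounded on $\{\norm{y''}\le1\}$ and has polynomially bounded derivatives there. It vanishes when $\eps=0$ and $y''=0$, and $q(\sigma y;-\eps)=(-1)^\ell q(y;\eps)$. Thus $\tilde\tau$ is admissible. Moreover,
\[
q(\Delta_\eps z;\eps)=\eps^\ell e_\ell(x;Pg+\eps z)/\cE_0'(x)=\eps^\ell e_\ell(x;Pg)/\cE_0'(x)+O(\eps^{\ell+1})
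\]
as $\eps\to0$. Proposition~\ref{prop:edge}(b) gives $\tilde e_\ell(x;Pg)=0$.

Let $T=\Theta_{x-\hat x}T_n$. On the event of Step 1, $\theta_0\in I_{1-\alpha}$ if and only if $\sr(T)\le x$. By \eqref{eq:red1}, \eqref{eq:quant} and $\norm\tau\le C\sw$, on that event we also have
$\norm{T-\tilde\tau(S+J;\eps,m_0)}\le C\Lambda\sw^6$.
Proposition~\ref{prop:edge}(c) now yields
\[
\PP[\theta_0\in I_{1-\alpha}]=\cE_0(x)+\eps^\ell\tilde e_\ell(x;Pg)+O(\delta)=1-\alpha+O(\delta).
\]
This is \eqref{eq:main}. \qed

\subsection{Proof of Corollary~\ref{cor:b}}

Let $U_n=\PP^*[\sr(T_n^*)<\sr(T_n)]$. The bootstrap law has finite support, so
\begin{equation}\label{eq:U}
\{\theta_0\in I_{1-\alpha}\}=\{U_n<1-\alpha\}.
\end{equation}
With $b$ replicates, coverage means that fewer than $j$ of them lie strictly below $\sr(T_n)$. This has probability $\PP[U_n<V_{(j)}]$, where $V_{(j)}$ is the $j$th smallest of $b$ uniform variables independent of the data. By Hoeffding's inequality, $V_{(j)}\in[\alpha_0/2,1-\alpha_0/2]$ with probability $1-O(e^{-cb})$. Condition on $V_{(j)}$, apply Theorem~\ref{thm:cov}, and use $\E V_{(j)}=1-\alpha$. \qed

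\section{Analysis of the (Resampled) Newton Iterations}\label{app:newton}

This section proves Proposition~\ref{prop:red}. The probability of $\cF_n$ is bounded in Lemma~\ref{lem:reg}.

\paragraph*{Step 1: coordinates.} In normal coordinates, let
\[
\sss_Q=Q\bar\nabla L,\qquad \sH_Q=Q\bar\nabla^2L,\qquad \sG_Q=Q[\bar\nabla L\bar\nabla L^\top],
\]
regarded as functions of $\theta$. Let $\rho(\theta,\theta')=\cR_\theta^{-1}(\theta')$. This map is smooth near $(0,0)$, and on the diagonal $\rho=0$ and $\partial_{\theta'}\rho=I$. Put
\[
\bar\sH=\sH+\sum_i\sss_i\,\bar\nabla^2_v\cR^i_\theta(0),\qquad \Omega=\bar\sH^{-1}\sG\bar\sH^{-1}.
\]
The chain rule gives $\sN_Q(\theta)=\cR_\theta(-\bar\sH^{-1}\sss)$, $\Sigma_Q=E_\theta^{-1}\Omega E_\theta^{-\top}$ and $R_\theta^{-1}=E_\theta^{-1}\rho$. Hence $\eps T(Q,\theta,\theta')$ is one of
\begin{equation}\label{eq:coord}
\Omega^{-1/2}\rho,\qquad \frac{\mathsf a^\top\rho}{(\mathsf a^\top\Omega\mathsf a)^{1/2}},\qquad \frac{f(\theta')-f(\theta)}{(\bar\nabla f^\top\Omega\bar\nabla f)^{1/2}},
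\end{equation}
where $\mathsf a=E_\theta^{-\top}\mathbf a$. In the first case this holds up to an orthogonal matrix. We discard that matrix, since only $\norm T$ is used.

\paragraph*{Step 2: the polynomial model.} Write $\bar\nabla L^\circ(\theta,x)=\mathsf b(\theta)+\mathsf C(\theta)Z(x)$ and define
\[
\sss_m=\mathsf b+\mathsf Cm^{(1)},\qquad \sH_m=\bar\nabla\sss_m,\qquad \sG_m=\sss_m\sss_m^\top+\mathsf CV(m)\mathsf C^\top .
\]
These are affine in $m$. For $m=m(Q)$ they are the three functions of Step 1 for the loss $L^\circ$. Let $\sN_m$ be the resulting Newton map. Let $\mathsf t(m,\theta,\theta')$ be the resulting expression \eqref{eq:coord}, with $\mathsf a$ replaced by the polynomial in (D).

By (B) and the implicit function theorem, for $m$ near $m_0$ the function $\sss_m$ has a unique zero $\vartheta(m)$ near $0$. It is a smooth function of $m^{(1)}$, and $\norm{\vartheta(m)}\le C\norm{m^{(1)}}$. At this zero $\bar\sH=\sH$, so $\sN_m$ fixes it and has derivative $0$ there. Thus
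\begin{equation}\label{eq:quad}
\norm{\sN_m(\theta)-\vartheta(m)}\le C\norm{\theta-\vartheta(m)}^2 .
\end{equation}
Define
\[
A(\tilde m,m)=\mathsf t\big(\tilde m,\vartheta(\tilde m),\vartheta(m)\big),\qquad
A^*(\tilde m,m)=\mathsf t\big(\tilde m,\sN_{\tilde m}(\sN_{\tilde m}(\vartheta(m))),\vartheta(m)\big).
\]
Take $c_1$ small, and multiply both by a cutoff in $\tilde m$ that equals $1$ on $\{\norm{\tilde m-m_0}\le3c_1\}$. The results are smooth for all $\tilde m$, have bounded derivatives, and vanish when $\tilde m^{(1)}=m^{(1)}$. By \eqref{eq:quad}, $\norm{A^*-A}\le C\norm{\tilde m^{(1)}-m^{(1)}}^4$. Set
\[
\tau(y;\eps,m)=\frac1\eps A\big(m+(\eps y^{(1)},y^{(2)}),m\big)
=\int_0^1\partial_{\tilde m^{(1)}}A\big(m+(t\eps y^{(1)},y^{(2)}),m\big)\,y^{(1)}\,\mathrm dt,
\]
and define $\tau^*$ from $A^*$ in the same way. These formulas give (i), (iii) and the two stated bounds on $\tau$ and $\tau^*-\tau$.

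For (ii), the derivative of $\vartheta$ in $m^{(1)}$ is $\dot\vartheta=-\sH_m^{-1}\mathsf C$, so $\dot\vartheta V(m)\dot\vartheta^\top=\Omega$ at the zero. The matrix $B(m)$ is $-\Omega^{-1/2}\dot\vartheta$ or $-v^\top\dot\vartheta/(v^\top\Omega v)^{1/2}$ for a nonzero vector $v$. In either case $BVB^\top=I_k$.

\paragraph*{Step 3: stability.} Suppose that $QF^2\le PF^2+2$, $\norm{m(Q)-m_0}\le2c_1$ and $\eps\norm\zeta\le c$. Put $\tilde m=m(Q)+(\eps J^{(1)},J^{(2)})$. For small $\varrho\ge\eps\br\zeta+\norm{QZ}$ and $\norm\theta\le C\varrho$, we claim that
\begin{equation}\label{eq:stab}
\norm{\sss_Q-\sss_{\tilde m}}\le C\varrho^{r-1},\qquad \norm{\sH_Q-\sH_{\tilde m}}+\norm{\sG_Q-\sG_{\tilde m}}\le C\varrho^{r-2}.
\end{equation}
With $m(Q)$ in place of $\tilde m$, this follows from (A).

To account for $J$, consider a coefficient $QL_\nu$ or $Q[L_\nu L_{\nu'}]$ whose total order, $|\nu|$ or $|\nu|+|\nu'|$, is $j$. Wherever it occurs, it multiplies a monomial in $\theta$ of degree $j-1$ in $\sss$, and of degree $j-2$ in $\sH$ or $\sG$. The corresponding function of $x$ is $s^\top g$ plus a constant for some $s\in\V$, and the coefficient moves by $\eps^2s^\top\sJ_\eps\zeta$. If $j<r-2$, then $s\in\U$ and the move is $O(\eps^6\norm\zeta)=O(\varrho^6)$. If $j\ge r-2$, the move is $O(\varrho^2)$, which contributes $O(\varrho^{j+1})$ to $\sss$ and $O(\varrho^j)$ to $\sH$ and $\sG$. This proves \eqref{eq:stab}.

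Since $\norm{\sss_{\tilde m}}\le C\varrho$ and the numerators in \eqref{eq:coord} are $O(\norm{\theta-\theta'})$, we deduce, using (D) in the intrinsic case, that for $\norm\theta,\norm{\theta'}\le C\varrho$,
\begin{equation}\label{eq:stab2}
\norm{\sN_Q(\theta)-\sN_{\tilde m}(\theta)}+\norm{\eps T(Q,\theta,\theta')-\mathsf t(\tilde m,\theta,\theta')}\le C\varrho^{r-1}.
\end{equation}

\paragraph*{Step 4: the iterations.} On $\cF_n$, take $Q=P_n$ and $\varrho=\eps(\br\zeta+\norm{S'})$. Let $\mathsf e_j$ be the distance from the $j$th iterate to $\vartheta(\tilde m)$, and let $s=\min(2,r-1)>1$. Use \eqref{eq:quad}, and \eqref{eq:stab2} with $\varrho+\mathsf e_j$ in place of $\varrho$, to get
\[
\mathsf e_{j+1}\le C\max(\mathsf e_j^s,\varrho^{r-1}).
\]
If $c_0,c_1$ and $c$ are small, induction gives $\mathsf e_j\le\max(c'2^{-s^j},C\varrho^{r-1})$ for a small constant $c'$. After $C_0\log\log n$ steps the first term is below $\eps^5$. Therefore
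\begin{equation}\label{eq:burn}
\norm{\hat\theta_n-\vartheta(\tilde m)}\le C\varrho^{r-1}.
\end{equation}
By \eqref{eq:stab2}, $\eps T_n=A(\tilde m,m_0)+O(\varrho^{r-1})$. Together with \eqref{eq:update}, this gives \eqref{eq:red1}.

By Lemma~\ref{lem:mom}, with conditional probability at least $1-C\Lambda$, Step 3 applies to $Q=P_n^*$ and $\Lambda^*\le1$. Take $\varrho=\eps(\br\zeta+\norm{S'}+\norm{(S^*)'})$. The bound \eqref{eq:burn} with $\zeta=0$ gives $\hat\theta_n=\vartheta(m(P_n))+O(\varrho^{r-1})$. The maps $\sN_{\tilde m}$ and $\mathsf t$ are Lipschitz. Applying \eqref{eq:stab2} to the two Newton steps and then to the statistic, we obtain $\eps T_n^*=A^*(\tilde m,m(P_n))+O(\varrho^{r-1})$. This gives \eqref{eq:red2}. \qed

\section{An Edgeworth Expansion for Graded Sums}\label{app:edge}

\subsection{Auxiliary Lemmas}

For $\nu\in\mathbb N^D$, let $w(\nu)=\sum_jd_j\nu_j$.

\begin{lemma}\label{lem:mom}
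Let $QF^2\le C$ and $\lambda=\lambda(Q)\le1$. Then $\norm{Y_i}\le C$ and, with $w=w(\nu)$,
\begin{equation}\label{eq:mom}
n\E|Y_1^\nu|\le C\eta^{\min(w,r)-2}\quad(w\ge2),\qquad
\big|n\E Y_1^\nu-\eps^{w-2}Q(g-Qg)^\nu\big|\le C\lambda\quad(1\le w<r).
\end{equation}
For each fixed $N$ and all $a\le n$,
\[
\E\br{S_a}^N\le C,\qquad \E\big[(\norm{S''}^4+\Lambda)\br S^N\big]\le C\lambda .
\]
For each fixed $c>0$, with probability at least $1-C\lambda$ we have $\Lambda\le1$ and $\norm{m(Q_n)-m(Q)}+|Q_nF^2-QF^2|\le c$.
\end{lemma}

\begin{proof}
Let $\bar w=\min(w,r)$. If $\nu_j>0$, then $|Y_{1j}|\le2\max\{\eps F(X_1),\eps(QF^{\bar w})^{1/\bar w}\}^{d_j}$. This maximum is at most $1$ whenever $Y_1\ne0$. Hence $\E|Y_1^\nu|\le C\eps^{\bar w}QF^{\bar w}$, and \eqref{eq:holder} gives the first bound. On $\{\eps F>1\}$ the untruncated monomial is at most $C(\eps F)^r$, which gives the second.

The expectation of a product of coordinates of $S_a$ is bounded by a sum, over partitions of the factors, of products of terms $n|\E Y_1^\nu|$, one for each block. A singleton block contributes at most $C\lambda$. A larger block containing $j$ factors from $S''$ has $w-2\ge j$. In both cases the contribution is at most $C\eta^{\min(j,r-2)}$. Since $\eta\le1$ and $r-2\le4$, the bounds for $\br{S_a}^N$ and $\norm{S''}^4\br S^N$ follow. The bound with $\Lambda$ follows from $\br S\le C\br{S-Y_i}$ and independence.

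These arguments remain valid if $F^2$ is appended to $g$ with degree $2$. The last assertion then follows from \eqref{eq:update}, Markov's inequality and $\eps^4\le\lambda$.
\end{proof}

\begin{lemma}\label{lem:reg}
There are $K,K_0,c_2$ such that, for every $c_1>0$, the law $P$ is regular for large $n$, and $P_n$ is regular with probability $1-O(\delta)$.
\end{lemma}

\begin{proof}
Let $\phi(s)=P_Ke^{\mathrm is^\top g}$. Condition (C) is Cram\'er's condition for $g$ along $\U$. For large $K$, we have $P(F\le K)\ge3/4$, the covariance of $g$ under $P_K$ is nonsingular on $\V$, and $\limsup|\phi|<1$ along $\U$.

Since $g$ is bounded on $\{F\le K\}$, Taylor's theorem gives \eqref{eq:cf} on a ball $\norm s\le s_0$, uniformly over laws $Q_K$ whose covariance is at least half that of $P_K$.

If $|\phi(s)|=1$ at a nonzero $s\in\U$, the same would hold at all its multiples. Hence $|\phi|\le1-3c$ on $\{s\in\U:\norm s\ge s_0/2\}$. The condition $\norm{\sJ_\eps s}\le1$ implies $\norm{s-\Pi s}\le1/K_0$ and $\norm s\le n^2$. Since $\phi$ is Lipschitz, for large $K_0$ we get $|\phi(s)|\le1-2c$ for all such $s$ with $\norm s\ge s_0$. Thus $P$ is regular.

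The empirical version of $\phi$ also has a bounded Lipschitz constant. Apply Hoeffding's inequality on a net of polynomial size in $\{\norm s\le n^2\}$. With probability $1-Ce^{-cn}$, the empirical version is within $c$ of $\phi$ on this ball, the covariance condition holds, and $P_n(F\le K)\ge1/2$. Lemma~\ref{lem:mom} supplies the remaining conditions.
\end{proof}

Call $X_i$ \emph{heavy} if $F(X_i)>K$, and \emph{light} otherwise. For given $a$, let $\cG$ be generated by the indices and values of the heavy observations among $X_1,\dots,X_a$. Let $\bar S_a=\E[S_a\mid\cG]$.

\begin{lemma}\label{lem:dens}
Let $Q$ be regular and $n/3\le a\le n$. Let $\mathsf k$ be a fixed Schwartz function on $\V$ whose Fourier transform is supported in the unit ball. There is a $\cG$-measurable Schwartz function $\pi$ on $\V$ such that, for every polynomially bounded $H$,
\[
\int\E[H(S_a+\eps\Delta_\eps\sJ_\eps\zeta)\mid\cG]\,\mathsf k(\zeta)\,\mathrm d\zeta=\int_\V H(\bar S_a+\Delta_\eps v)\,\pi(v)\,\mathrm dv .
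\]
Each Schwartz seminorm of $\pi$ is at most $Cn^C$. Outside an event in $\cG$ of probability $Ce^{-cn}$, it is at most $C$.
\end{lemma}

\begin{proof}
Given $\cG$, the $N$ light observations are independent with law $Q_K$, and none is truncated. Let $\phi_0$ be the characteristic function of $g-Q_Kg$ under $Q_K$. Then $\hat\pi(t)=\phi_0(\eps t)^N\,\hat{\mathsf k}(\eps\sJ_\eps t)$, which is supported in $\norm t\le n^{5/2}$.

Every derivative of positive order of $t\mapsto\phi_0(\eps t)$ is $O(\eps^2\br t)$. Hence the derivatives of $\hat\pi$ of order $j$ are at most $C\br t^j|\phi_0(\eps t)|^{\max(N-j,0)}$. This gives the bound $Cn^C$. With probability $1-Ce^{-cn}$ we have $N\ge n/8$. In that case \eqref{eq:cf} bounds the last factor by $e^{-c\min(\norm t^2,n)}\le Ce^{-c\norm t^{2/5}}$ on the support. Fourier inversion completes the proof.
\end{proof}

Call a family of smooth functions on $\R^D$ \emph{tame} if the derivatives of each order $j\ge0$ are bounded by $C_j\br y^{C_j}$, uniformly over the family. Let $\chi_0:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. For large constants $C_1,N_1$, put
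\[
\chi(y;\eps)=\chi_0\big(C_1(\eps^2+\norm{y''}^2)\br{y'}^{2N_1}\big),\qquad
\mathcal O_\eps=\{y:C_1(\eps^2+\norm{y''}^2)\br{y'}^{2N_1}\le1\}.
\]
The function $\chi$ and its $\eps$-derivatives are tame and supported in $\mathcal O_\eps$. Apply Markov's inequality to the square of the argument of $\chi_0$. By Lemma~\ref{lem:mom},
\begin{equation}\label{eq:chi}
\PP[\chi(S+J;\eps)\ne1]\le C\lambda .
\end{equation}

\begin{lemma}\label{lem:ibp}
Let $\tau$ be admissible and $C_1,N_1$ large enough. Let $\iota$ be either $\Delta_\eps:\V\to\R^D$ or the inclusion $v\mapsto(v,0)$ of $\R^d$. Let $\phi$ be tame and supported in $\mathcal O_\eps$, let $u\in C_b^\infty(\R^k)$, and let $\pi$ be a Schwartz function. For each multi-index $\nu$ there is a Schwartz seminorm $\norm\cdot_*$ with
\[
\Big|\int\big[\phi\cdot(\partial^\nu u)\circ\tau\big](y+\iota v)\,\pi(v)\,\mathrm dv\Big|\le C\norm u_\infty\br y^C\norm\pi_* .
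\]
\end{lemma}

\begin{proof}
Let $\mathsf M=(\partial_y\tau)\iota$. By admissibility and the mean value theorem, on $\mathcal O_\eps$,
\[
\mathsf Mv=B(m)v'+O\big((|\eps|+\norm{y''})\br{y'}^C\norm v\big).
\]
The map $v\mapsto B(m)v'$ is onto, uniformly in $m$. Hence $\mathsf M\mathsf M^\top\succeq cI_k$ on $\mathcal O_\eps$ when $C_1,N_1$ are large. There we have
\[
(\nabla u)\circ\tau=(\mathsf M\mathsf M^\top)^{-1}\mathsf M\,\nabla_v(u\circ\tau).
\]
Use this identity and integrate by parts $|\nu|$ times. Each resulting integrand is the product of $u\circ\tau$, a tame function and a derivative of $\pi$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:edge}}

\paragraph*{Step 1: expansion.} Let $u\in C_b^\infty(\R^k)$ with $0\le u\le1$, and let $u_x=u\circ\Theta_{-x}$. No constant below depends on $u$ or $x$. Let $\Gamma=(\Gamma',0)$ with $\Gamma'\sim N(0,V(m))$, where $m=m(Q)$. Define
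\[
H_0(y)=\E[\chi\cdot u_x\circ\tau](y+J),\qquad \mu H(y)=\E H(y+Y_1),\qquad \gamma H(y)=\E H(y+\eps\Gamma).
\]

The functions $\mu^a\gamma^{a'}H_0$ with $a,a'\le n$ and $\max(a,a')\ge n/3$ form a tame family. Indeed, each derivative of $\chi\cdot u_x\circ\tau$ is a sum of terms of the form treated in Lemma~\ref{lem:ibp}. If $a'\ge n/3$, apply that lemma to the Gaussian density. If $a\ge n/3$, apply it to the density from Lemma~\ref{lem:dens}. Then average over the remaining variables using Lemma~\ref{lem:mom}. The exceptional event in Lemma~\ref{lem:dens} contributes at most $Cn^Ce^{-cn}\br y^C$.

For $w(\nu)<r$, write $Q(g-Qg)^\nu-\E\Gamma^\nu=c_\nu(Qg)$. Here $c_\nu(M)$ is a polynomial, homogeneous of degree $w(\nu)$ when $M_j$ has degree $d_j$. It vanishes if $|\nu|\le1$ or $w(\nu)\le2$. Put
\[
\cD=\sum_{3\le w(\nu)<r}\frac{\eps^{w(\nu)-2}c_\nu(Qg)}{\nu!}\,\partial^\nu .
\]
The coefficient of $\partial^\nu$ is a polynomial in $(\eps,m,\kappa)$ of weight $w(\nu)-2$, so it is $O(\eta)$.

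Let $H$ range over a tame family. Taylor's formula with a sixth-order remainder and \eqref{eq:mom} show that $\lambda^{-1}\{n(\mu-\gamma)-\cD\}H$ is tame. Consequently $(\eta+\lambda)^{-1}n(\mu-\gamma)H$ is tame. For the commuting operators $\mu,\gamma$, Bergstr\"om's identity reads
\[
\mu^n=\sum_{j=0}^3\binom nj(\mu-\gamma)^j\gamma^{n-j}+(\mu-\gamma)^4\sum_{a=0}^{n-4}\binom{n-1-a}3\mu^a\gamma^{n-4-a}.
\]
The coefficients in the last sum add up to $\binom n4$, and $(\eta+\lambda)^4\le C\lambda$. Applying the identity to $H_0$ at $y=0$ gives
\begin{equation}\label{eq:exp}
\E[\chi\cdot u_x\circ\tau](S+J)=\cE(x;\eps,m,\kappa)+O(\lambda),
\end{equation}
where
\[
\cE=\sum_{j=0}^3\frac{\prod_{i<j}(1-i\eps^2)}{j!}\,(\cD^j\Psi_j)(0),\qquad
\Psi_j(y)=\E[\chi\cdot u_x\circ\tau]\big(y+\sqrt{1-j\eps^2}\,\Gamma+J\big).
\]

\paragraph*{Step 2: proof of (a).} Regard $\eps\in[-1/2,1/2]$ and $m$ as free variables. The derivative $\partial_xu_x(t)$ is $-u_x'(t)$ or $-t^\top\nabla u_x(t)$. Differentiate under the expectation and apply Lemma~\ref{lem:ibp} to the Gaussian density and its derivatives. This shows that each derivative of $\Psi_j$ in $(y,x,\eps,m)$ is bounded by $C\br y^C$.

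Let $u$ decrease pointwise to the indicator of $\{\sr\le0\}$. Then $\Psi_j$ converges pointwise. By the Arzel\`a--Ascoli theorem, it converges with all derivatives. Thus \eqref{eq:exp} and the derivative bounds also hold for $u_x=\mathbf 1\{\sr\le x\}$.

For this choice, expand $\cE$ in $(\eps,\kappa)$ at zero, and let $\cE_i$ collect the terms of weight $i$. By \eqref{eq:holder},
\begin{equation}\label{eq:taylor}
\cE=\cE_0+\dots+\cE_3+O(\eta^4),\qquad \eta^4\le\lambda .
\end{equation}
Property (ii) of $\tau$ identifies $\cE_0$.

Let $\ell=2$, so that $u_x$ is even. Changing $\eps$ to $-\eps$ changes $J$ to $\sigma J$. Also $\sigma\Gamma$ has the law of $\Gamma$, and $\chi(\sigma y;-\eps)=\chi(y;\eps)$. By (iii), $\Psi_j(\sigma y;-\eps)=\Psi_j(y;\eps)$. Under $(\eps,\kappa_j)\mapsto(-\eps,(-1)^{d_j}\kappa_j)$, both $\partial^\nu\Psi_j(0)$ and its coefficient in $\cD^j$ are therefore multiplied by $(-1)^{w(\nu)}$. So $\cE$ is invariant, and its terms of odd weight vanish.

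\paragraph*{Step 3: proof of (b).} Fix $M$ and substitute $y=\Delta_\eps z$. The operator $\cD$ becomes $\sum_\nu\eps^{|\nu|-2}c_\nu(M)\partial_z^\nu/\nu!$, in which only $|\nu|\ge2$ occurs. The vector $\Gamma$ is unchanged, and $J$ becomes $\eps\sJ_\eps\zeta$. No negative power of $\eps$ appears, and $\chi(\Delta_\eps z;\eps)=1$ on a neighborhood of $\{\eps=0\}$.

For smooth $u$, differentiate $\cE$ in $\eps$ under the expectation. Its $i$th Taylor coefficient at $0$ depends only on the functions
\[
z\mapsto\partial_\eps^j\big[\tau(\Delta_\eps z;\eps,m)\big]_{\eps=0},\qquad j\le i,
\]
and not on the cutoff. The same holds in the limit taken in Step 2. We may therefore compute $\tilde e_\ell$ from the admissible map $\Theta_{q\eps^\ell}\tau$, using the same cutoff as for $\tau$. Its function $\cE$ is that of $\tau$ evaluated at $x-q\eps^\ell$. The coefficient of $\eps^\ell$ is $e_\ell-q\cE_0'$.

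\paragraph*{Step 4: proof of (c).} Write $\tau$ and $\chi$ for their values at $S+J$, and let $A_x=\{\sr\le x\}$. By \eqref{eq:chi}, \eqref{eq:exp} and \eqref{eq:taylor}, it remains to prove
\begin{equation}\label{eq:conc}
\E\big[\chi\,\mathbf 1\{\dist(\tau,\partial A_x)\le\beta\Lambda\sw^6\}\big]\le C\beta\lambda .
\end{equation}
Take $a=n$ in Lemma~\ref{lem:dens} and discard its exceptional event. For each integer $N$ and every compact $A\subset\R^k$,
\begin{equation}\label{eq:wd}
\E\big[\chi\,\sw^{2N}\mathbf 1\{\tau\in A\}\mid\cG\big]\le C\br{\bar S_n}^C\,\mathrm{Leb}(A).
\end{equation}
To see this, note that any $u_0\in C_c^\infty(\R^k)$ equals $\partial_1\cdots\partial_ku$ for some $u\in C_b^\infty$ with $\norm u_\infty\le\norm{u_0}_{L^1}$. Apply Lemmas~\ref{lem:dens} and~\ref{lem:ibp}, with $\phi=\chi\br y^{2N}$ and with $\mathsf k$ equal to $\br\zeta^{2N}$ times the density of $\zeta$. Then let $u_0$ decrease to $\mathbf 1_A$.

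The variable $\bar\Lambda=K^r\delta+\sum_{i\text{ heavy}}(\eps F(X_i))^r$ is $\cG$-measurable, and $\Lambda\le\bar\Lambda\le C\Lambda$. Suppose that $2^j\le\sw<2^{j+1}$ and that the integrand in \eqref{eq:conc} is nonzero. Then $\norm\tau\le C2^{Cj}$, and $\tau$ is within $C\beta\bar\Lambda2^{6j}$ of $\partial A_x$, which is a sphere or a point. So $\tau$ lies in a $\cG$-measurable compact set of volume at most $C\beta\bar\Lambda2^{C_2j}$, where $C_2$ does not depend on $N$.

By \eqref{eq:wd}, this range of $\sw$ contributes at most $C\beta\,2^{(C_2-2N)j}\,\E[\bar\Lambda\br{\bar S_n}^C]$. Jensen's inequality and Lemma~\ref{lem:mom} give
\[
\E[\bar\Lambda\br{\bar S_n}^C]\le C\E[\Lambda\br S^C]\le C\lambda .
\]
Choose $2N>C_2$ and sum over $j\ge0$ to obtain \eqref{eq:conc}. \qed

\subsection{Proof of Theorem~\ref{thm:rand}}

Take $\U=\{0\}$ in the definition of $\sJ_\eps$, so that Lemma~\ref{lem:reg} does not use (C). Take $\zeta=0$ in the definitions of $J$ and $\sw$. Proposition~\ref{prop:red} and Proposition~\ref{prop:edge}(a),(b) hold as before. We show that (c) holds for $\sr(T)+h\omega$, uniformly for $x$ in a compact set, with $\cE_i(x)$ replaced by $\E\,\cE_i(x-h\omega)$.

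Let $u_x(t)=\PP[\sr(t)+h\omega\le x]$. This function is smooth, with derivatives of order $j$ bounded by $Ch^{-j}$. Let $H=\phi\cdot(\partial^\nu u_x)\circ\tau$ with $\phi$ as in Lemma~\ref{lem:ibp}. Choose $\mathsf k$ in Lemma~\ref{lem:dens} with $\hat{\mathsf k}=1$ near $0$, so that all its moments of positive order vanish. Taylor's formula gives
\[
\Big|H(y)-\int H(y+\eps\Delta_\eps\sJ_\eps v)\,\mathsf k(v)\,\mathrm dv\Big|\le C\eps^jh^{-j-|\nu|}\br y^C\le C\br y^C
\]
for large $j$, because $\xi<1/2$. Lemmas~\ref{lem:dens} and~\ref{lem:ibp} then give, for $a\ge n/3$,
\begin{equation}\label{eq:rand}
\big|\E[H(y+S_a)\mid\cG]\big|\le C\,\E[\br{y+S_a}^C\mid\cG],
\end{equation}
with an extra factor $n^C$ on the exceptional event. This is the bound needed for tameness in Step 1, so \eqref{eq:exp} holds for this $u_x$. By linearity, its right side is the average over $\omega$ of the expansion for the indicator at $x-h\omega$.

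Apply \eqref{eq:rand} also to $H=\chi\br y^{2N}(\partial_xu_x)\circ\tau$. It gives \eqref{eq:wd} for the scalar $\sr(\tau)+h\omega$ and intervals in a fixed compact set, with $\E[\br S^C\mid\cG]$ in place of $\br{\bar S_n}^C$. A perturbation of $\tau$ of size $\varrho\le c$ can change the event $\{\sr(\tau)+h\omega\le x\}$ only if $|\sr(\tau)+h\omega-x|\le C\varrho$. The weighted conditional probability of a change is thus at most $C\varrho\,\E[\br S^C\mid\cG]$. For $\varrho>c$ this bound is trivial. The dyadic sum of Step 4 now proves the stated version of (c).

The proof of Theorem~\ref{thm:cov} uses (c) only on compact sets of $x$. Properties (a) and (b) pass to the averaged functions, and $\E\,\cE_0'(x-h\omega)\ge c$ on compact sets, uniformly in $h\le1$. That proof therefore applies with the averaged functions in place of the $\cE_i$. \qed

\section{Proof of the Lower Bounds}\label{app:sharp}

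We prove Theorem~\ref{thm:sharp}. Throughout, $\theta_0=0$, $t=-T_n$ and $t^*=-T_n^*$, and we use \eqref{eq:U} with $U_n=\PP^*[|t^*|<|t|]$.

\subsection{Smoothness}

Let $\M=(-1,1)$, let $x=(x_0,\dots,x_3)$ have law $N(0,I_4)$, and put
\[
L_0(\theta,x)=\theta^2/2+x_0+x_1\theta+x_2\theta^2+x_3\theta^3 .
\]
By Proposition~\ref{prop:analytic}, this model satisfies Assumption~\ref{ass} of order $6$. Let $\psi_0$ be smooth, odd, supported in $\{3z/2\le|v|\le3z\}$, and equal to $1$ near $2z$. Define
\[
\psi(v)=\sum_{j\in\mathbb Z}4^{-j(r-1)}\psi_0(4^jv),\qquad L(\theta,x)=L_0(\theta,x)+\int_0^\theta\psi .
\]
The summands have disjoint supports, so $|\psi^{(i)}(v)|\le C_i|v|^{r-1-i}$ for $v\neq0$. Thus $L$ satisfies Assumption~\ref{ass} of order $r$, with all moments. For $r=5$ it has a Lipschitz fourth derivative, and the distinct entries of the Cram\'er vector of \cite{HZ} are polynomials in $x$ that are linearly independent modulo constants. So their assumption holds as well. Note that $\psi=0$ near $\pm z$, $\psi=1$ near $2z$, and $\psi'$ is H\"older continuous on $[-M,M]$ with constant polynomial in $M$.

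Let $n=16^j$. Then $\psi(\eps v)=\eps\delta\psi(v)$ and $\psi'(\eps v)=\delta\psi'(v)$. Unmarked quantities refer to $L_0$, and a superscript $\psi$ refers to $L$. We write $\tilde O$ for bounds up to powers of $\log n$. We discard events of probability, or conditional probability, $\tilde O(n^{-2})=o(\delta)$. Truncation and Bernstein's inequality then allow us to assume that the sample and resample moments up to order six are within $\tilde O(\eps)$ of the population moments. All remainders below are uniform on this event.

For $\theta=\tilde O(\eps)$ we have $\sH,\sG=1+\tilde O(\eps)$ and $\sss=\tilde O(\eps)$. Passing to $L$ adds $\psi$, $\psi'$ and $2\sss\psi+\psi^2$ to $\sss$, $\sH$ and $\sG$, respectively. Hence
\[
\sN^\psi(\theta)=\sN(\theta)-\psi(\theta)+\tilde O\big(\delta|\sss(\theta)|+\eps\delta(\eps+\delta)\big),\qquad \sN'(\theta)=\tilde O(\eps).
\]
Consider the last Newton step, for the sample or the resample. By Appendix~\ref{app:newton}, its inputs for the two losses differ by $\tilde O(\eps\delta)$, and both lie within $\tilde O(\eps(\eps+\delta))$ of the zero of $\sss$. An estimate $\eps v$ for $L_0$ therefore becomes $\eps\{v-\delta\psi(v)+o(\delta)\}$ for $L$.

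The statistics have the form $\eps^{-1}(\theta-\theta')\sH(\theta)/\sG(\theta)^{1/2}$. Also $\hat\theta_n/\eps=t+\tilde O(\eps)$ and $\hat\theta_n^*/\eps=t+t^*+\tilde O(\eps)$. It follows that
\[
t^\psi=t+\delta\,\Xi(0,t)+o(\delta),\qquad t^{*\psi}=t^*+\delta\,\Xi(t,t+t^*)+o(\delta),
\]
where $\Xi(v',v)=\psi(v')-\psi(v)+(v-v')\psi'(v)$. This function is continuous and odd, with
\[
\Xi(0,z)=0,\qquad \Xi(z,0)=0,\qquad \Xi(z,2z)=-1 .
\]

Apply Propositions~\ref{prop:red} and~\ref{prop:edge} to $L_0$, with order $6$ and $\ell=1$. The conditional distribution function of $t^*$ is within $\tilde O(n^{-2})$ of a function whose derivative is $\varphi+O(\eps)$. If $|t-z|\le1/\log n$, the event $|t^{*\psi}|<|t^\psi|$ is, up to errors $o(\delta)$ in the endpoints, the event $-t<t^*<t+\delta$. Therefore
\[
U_n^\psi=U_n+\delta\varphi(z)+o(\delta).
\]
By oddness, the same holds if $|t+z|\le1/\log n$. For all other $t$, both $U_n$ and $U_n^\psi$ equal $2\Phi(|t|)-1+\tilde O(\eps+\delta)$. They then lie on the same side of $1-\alpha$, at distance at least $c/\log n$. Theorem~\ref{thm:cov} for $L_0$, which is uniform in the level, gives
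\[
\PP[U_n^\psi<1-\alpha]=1-\alpha-\delta\varphi(z)+o(\delta).
\]
This proves part 1. \qed

\subsection{Moments}

For the quadratic loss, one Newton step gives the sample mean. So $t=\sqrt n\bar X/\hat\sigma$ is Student's statistic, with divisor $n$ in $\hat\sigma^2$. We choose integers $n_j\ge j^2$ with $n_{j+1}\ge n_j^3$ below. Let $P^{(0)}=N(0,1)$ and
\[
P^{(j)}=(1-\pi_j)P^{(j-1)}+\pi_j\,\mathrm{Unif}\{\pm j\sqrt{n_j}\},\qquad \pi_j=2^{-j}(j\sqrt{n_j})^{-r}.
\]
These laws and their limit $P$ are symmetric. They have uniformly bounded $r$th moments and a Gaussian component of weight bounded below. Thus $P$ satisfies Assumption~\ref{ass} of order $r$, and each $P^{(j)}$ satisfies it of order $6$.

Let $n=n_j$. Sampling from $P^{(j)}$ instead of $P$ changes probabilities by at most $n\sum_{i>j}\pi_i\le n^{-2}$. Call an observation from the new component an outlier. Given no outlier, the coverage error is at most $C_jn^{-2}$ by Theorem~\ref{thm:cov}, where $C_j$ depends only on $P^{(j-1)}$.

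Condition on exactly one outlier, say positive, and let $N$ be its multiplicity in the resample. As $j\to\infty$, $N$ is asymptotically Poisson with mean $1$. The other observations have bounded variance, so
\begin{align*}
\sqrt n\bar X&=j+O_P(1),& \hat\sigma^2&=j^2+O_P(1),\\
\sqrt n(\bar X^*-\bar X)&=(N-1)j+O_P(1),& \hat\sigma^{*2}&=Nj^2+O_P(1).
\end{align*}
Hence $|t|\to1$, while $|t^*|$ approaches $|N-1|/\sqrt N$, read as $\infty$ for $N=0$. This ratio is below $1$ for $N\in\{1,2\}$ and above $1$ otherwise. Thus $U_n\to3/(2e)<1-\alpha$ in probability, and the conditional coverage tends to $1$.

Two or more outliers have probability at most $(n\pi_j)^2$. Altogether,
\[
\mathrm{err}_{n_j}\ge(\alpha-o(1))\,2^{-j}j^{-r}n_j^{-(r-2)/2}-(C_j+1)n_j^{-2}.
\]
Since $r<6$, we can choose each $n_j$ so large that the last term is negligible and $a_{n_j}\le2^{-j}j^{-r-1}$. This proves part 2. \qed

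\subsection{Saturation}

This is a special case of the type of calculation in \cite{Hall88}. We use the following classical expansion \cite[Theorems 2.2 and 5.1, and Section 2.6]{Hall92}. For Gaussian data, uniformly in $v\ge0$,
\[
G_n(v):=\PP[|t|\le v]=2\Phi(v)-1+2\{n^{-1}q_2(v)+n^{-2}q_4(v)\}\varphi(v)+O(n^{-5/2}).
\]
Here $q_2,q_4$ are polynomials in $v$ and the standardized cumulants $k_3,k_4,\dots$, with
\[
q_2(v)=v\big\{\tfrac1{12}k_4(v^2-3)-\tfrac1{18}k_3^2(v^4+2v^2-3)-\tfrac14(v^2+3)\big\}.
\]
Outside an event of probability $O(n^{-10})$, the bootstrap distribution has the same expansion with the sample cumulants $\hat k_i$. We may also assume there that $\hat k_i=O(n^{-1/3})$.

The critical value $\hat v=e^{\hat x}$ is a function of the standardized residuals, which are independent of $t$ for Gaussian data. So the coverage is $\E G_n(\hat v)$. The two expansions give $\hat v=z+O(n^{-1})$ and
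\[
G_n(\hat v)=1-\alpha-\frac{2z\varphi(z)}n\Big\{\frac{\hat k_4}{12}(z^2-3)-\frac{\hat k_3^2}{18}(z^4+2z^2-3)\Big\}+O(n^{-7/3}).
\]
For normal samples, $\E\hat k_4=-6/(n+1)$ and $\E\hat k_3^2=6(n-2)/\{(n+1)(n+3)\}$. Since $|\hat k_4|$ and $\hat k_3^2$ are at most $n$, the exceptional event is negligible. Taking expectations gives
\[
n^2\,\mathrm{err}_n\to\tfrac13z(2z^4+7z^2-15)\varphi(z)=\tfrac13z(2z^2-3)(z^2+5)\varphi(z).
\]
The limit is positive because $z^2>3/2$ for $\alpha\le1/5$. Finally, comparing the two expansions at $v=1$ gives $D_n\ge\varphi(1)|\hat k_4|/(3n)-O_P(n^{-2})$, and $\sqrt n\,\hat k_4\Rightarrow N(0,24)$. This proves part 3. \qed

\paragraph*{Failure without (C).} Take the quadratic loss and $X_i=\pm1$ with equal probabilities. By Theorem~\ref{thm:cov} with $r=3$, $\PP[\alpha_0\le U_n<1-\alpha_0]\to1-2\alpha_0$. But $U_n$ is a function of $\sum_iX_i$, which lies in a set of $O(\sqrt n)$ values with probability as close to $1$ as we like. Hence $U_n$ has an atom of mass at least $cn^{-1/2}$ in $[\alpha_0,1-\alpha_0)$. By \eqref{eq:U}, the bound \eqref{eq:main} fails for the nonrandomized region for every $r>3$.

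\end{document}
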